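\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\medskip}

\begin{document}

\begin{center}
{\large\bf A short proof of the generalized Bonnet--Myers theorem\\ of Shen and Ye}
\end{center}
\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\noindent Table of Contents\\
1 Introduction\\
2 The diameter estimate\\
3 Minimal hypersurfaces

\section{Introduction}

In [ShY2], Shen and Ye extended the Bonnet--Myers theorem to manifolds of
positive conformal Ricci curvature. This is the main theorem of their paper,
and their size estimates for minimal hypersurfaces, begun in [ShY1], rest on
it. Their proof, which has its roots in [ScY], follows a minimizing geodesic
of a conformal metric. It inserts the transformation law of the Ricci tensor
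into the second variation formula, rescales the test function, integrates by
parts, applies Young's inequality and tests with a sine.

Other proofs have since been found for the spectral form of the theorem
(Corollary 1 below). Xu [X] used $\mu$-bubbles in dimensions up to seven; see
also Antonelli and Xu [AX]. Hong and Wang [HW1] obtained the underlying
integral inequality from the second variation of weighted length. The work
closest to ours is their recent paper [HW2]. It develops a radial volume
comparison for the conformal metric, derives the estimate of Corollary 1, and
shows that its constant is optimal.

In this paper the full theorem, with its direction-dependent hypothesis and
its original constant, is obtained from one pointwise identity. We apply
Bochner's formula, in the given metric, to a function $\rho$ with
$|\nabla\rho|=e^u$. It says that $\Delta\rho/|\nabla\rho|$ decreases along the
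gradient lines of $\rho$ at a rate equal to the curvature expression of Shen
and Ye plus a sum of squares. One Cauchy--Schwarz inequality then gives their
constant. We need no conformal transformation law, variation formula, test
function or minimal surface theory. Nor do we need polar coordinates, volume
densities, asymptotics at a pole, or completeness of the conformal metric.
Besides Bochner's formula, we quote only textbook facts on complete metrics
and their distance functions.

Several of the ideas are borrowed. The conformal distance comes from [ShY2].
Radial comparison along its geodesics appears in [HW2], and we claim no
priority for the resulting differential inequality; our contribution is the
short route through it. For constant $u$ the argument is the familiar proof of
Myers' theorem by Bochner's formula [P], of which Wylie [W] gave a version for
manifolds with density. The identity may be viewed as a Riemannian
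Raychaudhuri equation with acceleration, and similar terms occur, integrated
over a hypersurface, in [X] and [AX]. The device of altering the conformal
metric outside a compact set is used in [HW1] and [J].

The last section recovers the size estimates for minimal hypersurfaces. One of
them needs a boundedness assumption which is absent from [ShY2], as we show by
an example.

\section{The diameter estimate}

Throughout, $(N,h)$ is a connected Riemannian manifold of dimension $n\ge2$
without boundary. Gradients, norms, lengths and curvatures refer to $h$ unless
another metric is named.

\medskip\noindent{\bf Definition 1} ([ShY2]) \ Given a smooth function $f>0$ and
a number $\sigma>0$, the {\it conformal Ricci tensor} is
$\Ric^{(f,\sigma)}=\Ric-\sigma f^{-1}(\Delta f)\,h$.

\medskip
Fix $\varepsilon>0$, where $\varepsilon=0$ is also allowed if $n=3$, and put
\[
D=n-1+\frac{(n-3)^2}{4\varepsilon}\qquad(D=2\ \mbox{ if } n=3).
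\]

\noindent{\bf Theorem 1} ([ShY2, Theorem 1]) \ {\it Suppose that $(N,h)$ is
complete and that, for some $f$, $\sigma$ and some constant $\kappa>0$, every
unit vector $v$ satisfies
\begin{equation}\label{hyp}
\Ric^{(f,\sigma)}(v,v)+\sigma|\nabla\ln f|^2
-\Big(\frac{n-1}{4}+\varepsilon\Big)\sigma^2(v\ln f)^2\ \ge\ \kappa .
\end{equation}
Then $\diam(N,h)\le\pi\sqrt{D/\kappa}$. The manifold $N$ and its universal
cover are compact, and $\pi_1(N)$ is finite.}

\medskip\noindent{\bf Corollary 1} \ {\it Suppose that $(N,h)$ is complete and
$\Ric^{(f,\sigma)}\ge\kappa h$, where $\kappa>0$ and $\sigma<4/(n-1)$
($\sigma\le2$ if $n=3$). Then $N$ is compact, $\pi_1(N)$ is finite, and
$\diam(N,h)\le c(n,\sigma)\pi/\sqrt\kappa$, where
\[
c(n,\sigma)^2=n-1+\frac{(n-3)^2}{\frac4\sigma-n+1}\quad(n\ne3),
\qquad c(3,\sigma)^2=2 .
\]}

\noindent{\bf Theorem $1'$} \ {\it In Theorem 1, let the right side of
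(\ref{hyp}) be $\kappa/(1+\dist(p_0,\cdot)^\delta)$ instead, where $p_0\in N$
and $0<\delta<2$. Then $N$ is compact, $\pi_1(N)$ is finite, and
\[
\diam(N,h)\le2\,\theta^{-1}(D\pi^2/\kappa),\qquad
\theta(r)=\frac{r^2}{1+r^\delta}.
\]}

Put $u=\sigma\ln f$. Since
$\Delta u=\sigma f^{-1}\Delta f-\sigma|\nabla\ln f|^2$, condition (\ref{hyp})
reads
\begin{equation}\label{hypu}
\Ric(v,v)-\Delta u-\frac{n-1}{4}(vu)^2\ \ge\ \kappa+\varepsilon(vu)^2 .
\end{equation}
The proof consists of a pointwise lemma and its integration along one curve.

\medskip\noindent{\bf Lemma 1} \ {\it Let $\rho$ be a smooth function with
$|\nabla\rho|=e^u$ on an open set. Put $v=e^{-u}\nabla\rho$ and
$y=e^{-u}\Delta\rho$. Wherever (\ref{hypu}) holds for this $v$, we have
\begin{equation}\label{ric}
-vy\ \ge\ \kappa+y^2/D .
\end{equation}}

\noindent{\it Proof} \ Write $P=e^{-u}\nabla^2\rho$ and $w=vu$. Dividing
Bochner's formula
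\[
\tfrac12\Delta|\nabla\rho|^2=|\nabla^2\rho|^2
+\langle\nabla\rho,\nabla\Delta\rho\rangle+\Ric(\nabla\rho,\nabla\rho)
\]
by $|\nabla\rho|^2=e^{2u}$ gives
\[
\Delta u+2|\nabla u|^2=|P|^2+vy+wy+\Ric(v,v).
\]
Differentiating $|\nabla\rho|^2=e^{2u}$ once gives $P(v,\cdot)=du$. So if
$k_1,\dots,k_{n-1}$ are the eigenvalues of the form $P$ restricted to
$v^\perp$, then
\[
y=w+\sum k_i,\qquad |P|^2=2|\nabla u|^2-w^2+\sum k_i^2 .
\]
Substituting these for $|P|^2$ and for $y$ in the term $wy$, we obtain the
identity
\begin{equation}\label{id}
-vy=\Ric(v,v)-\Delta u-\frac{n-1}{4}w^2+\sum\Big(k_i+\frac w2\Big)^2 .
\end{equation}
By (\ref{hypu}), the right side is at least
$\kappa+\varepsilon w^2+\sum(k_i+w/2)^2$. Finally, Cauchy--Schwarz gives
\[
y^2=\Big[\sum\Big(k_i+\frac w2\Big)+\frac{3-n}{2}\,w\Big]^2
\le D\Big[\sum\Big(k_i+\frac w2\Big)^2+\varepsilon w^2\Big].
\]
For $n=3$ the term $\frac{3-n}{2}w$ vanishes, so this also holds with
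$\varepsilon=0$. \qed

We use the following standard fact [dC, Chapter 13]. In a complete manifold,
the interior points of a minimizing geodesic starting at $p$ lie outside the
cut locus of $p$. Near them $\dist(p,\cdot)$ is therefore smooth with gradient
of length one, and along the geodesic this gradient is the unit tangent. In
the next lemma $h$ need not be complete.

\medskip\noindent{\bf Lemma 2} \ {\it Let $t$ be a $1$-Lipschitz function on $N$
which takes the values $a<b$, and suppose that $C=t^{-1}([a,b])$ is compact.
If $u$ is smooth near $C$ and (\ref{hypu}) holds on $C$ for all unit vectors,
with $\kappa>0$, then $b-a\le\pi\sqrt{D/\kappa}$.}

\medskip\noindent{\it Proof} \ Using a compactly supported cutoff, patch
$e^{2u}h$ to a complete metric on $N$ (one always exists [NO]; in Theorem 1 take
$h$). This gives a complete metric $\tilde h$ equal to $e^{2u}h$ near $C$. Join a
point $p$ with $t(p)=a$ to a point with $t=b$ by an $\tilde h$-minimizing
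geodesic. It contains an open arc $\gamma$ in $C$ running from the level $a$ to
the level $b$. Parametrize $\gamma$ by $h$-arclength $s\in(0,l)$, so that
$l\ge b-a$.

Near $\gamma$ the function $\rho=\dist_{\tilde h}(p,\cdot)$ is smooth and
satisfies $|\nabla\rho|=e^u$, and $\gamma'=e^{-u}\nabla\rho$. By Lemma 1, along
$\gamma$,
\[
\frac{d}{ds}\arctan\frac{y}{\sqrt{D\kappa}}
=\frac{\sqrt{D\kappa}\;vy}{D\kappa+y^2}\le-\sqrt{\frac\kappa D}.
\]
The range of $\arctan$ has length $\pi$, so $l\le\pi\sqrt{D/\kappa}$. \qed

\noindent{\it Proof of Theorem 1} \ For distinct $p,q\in N$, apply Lemma 2 with
$t=\dist(p,\cdot)$ and $[a,b]=[0,\dist(p,q)]$. The set $C$ is a closed ball,
compact by the Hopf--Rinow theorem. This gives the diameter bound, and hence
compactness. The hypotheses lift to the universal cover, which is therefore
compact too, so $\pi_1(N)$ is finite. \qed

\noindent{\it Proof of Corollary 1} \ Take
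$\varepsilon=\frac1\sigma-\frac{n-1}4$, so that $D=c(n,\sigma)^2$. The left side
of (\ref{hyp}) is then
$\Ric^{(f,\sigma)}(v,v)+\sigma\big(|\nabla\ln f|^2-(v\ln f)^2\big)$, which is at
least $\Ric^{(f,\sigma)}(v,v)$. \qed

\noindent{\it Proof of Theorem $1'$} \ Let $q\ne p_0$ and $r=\dist(p_0,q)$. Apply
Lemma 2 to $t=\dist(p_0,\cdot)$ on $[0,r]$, with the constant
$\kappa/(1+r^\delta)$. It gives $\theta(r)\le D\pi^2/\kappa$. Since $\theta$ is an
increasing bijection of $[0,\infty)$, the triangle inequality yields the
diameter bound. Thus $N$ is compact. Then (\ref{hyp}) holds with a positive
constant on the right, and $\pi_1(N)$ is finite by Theorem 1. \qed

\noindent{\bf Remark 1} \ Identity (\ref{id}) accounts for the constants. The
coefficient $(n-1)/4$ is the cost of completing $n-1$ squares, and $D$ is the
squared length of the vector $(1,\dots,1,\frac{3-n}{2\sqrt\varepsilon})$.
Dimension three is special because there $y$ is exactly the sum of the terms
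being squared.

\section{Minimal hypersurfaces}

Let $S$ be a connected immersed minimal hypersurface of dimension $n$, taken
without its boundary points, in a Riemannian manifold $M$. Assume that $M$ is
complete or that the closure of $S$ in $M$ is compact. Let $\nu$ be a local
unit normal and $A$ the shape operator. Here $\Ric$ and $K$ denote the Ricci
and sectional curvatures of $M$. Write $\lambda(S)$ for the infimum, over
relatively compact domains of $S$, of the first Dirichlet eigenvalue of
\[
L=-\Delta_S-|A|^2-\Ric(\nu,\nu).
\]
If $S$ is two-sided and stable, then $\lambda(S)\ge0$.

\medskip\noindent{\bf Definition 2} ([ShY2]) \ The {\it weighted bi-Ricci
curvature} of an orthonormal pair is
$B_\sigma Rc(v_1,v_2)=\Ric(v_1,v_1)+\sigma\Ric(v_2,v_2)-K(v_1,v_2)$. The set
$\partial S\subset M$ consists of the limits of those sequences in $S$ which
have no subsequence converging in $S$.

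\medskip\noindent{\bf Theorem 2} (cf.\ [ShY2, Theorem 2]) \ {\it Let
$\frac{n-1}{n}\le\sigma<\frac4{n-1}$, with $\sigma=2$ allowed if $n=3$. Suppose
that $B_\sigma Rc\ge\kappa$ and $\kappa+\sigma\lambda(S)>0$, and put
$\ell=c(n,\sigma)\pi/\sqrt{\kappa+\sigma\lambda(S)}$.

(1) If $\partial S=\emptyset$, the intrinsic diameter of $S$ is at most $\ell$.

(2) If $\partial S\ne\emptyset$, then $\dist_M(p,\partial S)\le\ell$ for all
$p\in S$.

(3) If $Q$ is a bounded, nonempty, proper subset of $\partial S$, then
$\dist_M(Q,\partial S\setminus Q)\le\ell$.}

\medskip\noindent{\it Proof} \ We begin with the curvature computation of
[ShY2]. Given a compact set $C\subset S$, choose a smooth, connected,
relatively compact domain containing it ($S$ itself if $S$ is compact). Let
$f>0$ be a first eigenfunction of $L$ there, so that $Lf\ge\lambda(S)f$. Since
$A$ is trace free, each of its eigenvalues $\mu$ satisfies
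$\mu^2\le(n-1)(|A|^2-\mu^2)$. Hence
$|Av|^2\le\frac{n-1}n|A|^2\le\sigma|A|^2$ for unit $v$. By the Gauss equation,
\begin{align*}
\Ric_S^{(f,\sigma)}(v,v)
&=\Ric(v,v)-K(v,\nu)-|Av|^2-\sigma f^{-1}\Delta_Sf\\
&\ge B_\sigma Rc(v,\nu)+\sigma|A|^2-|Av|^2+\sigma\lambda(S)
\ \ge\ \kappa+\sigma\lambda(S).
\end{align*}
With $\varepsilon$ as in the proof of Corollary 1, Lemma 2 now shows that
$b-a\le\ell$ whenever a $1$-Lipschitz function $t$ on $S$ takes the values
$a<b$ and $t^{-1}([a,b])$ is compact.

By the definition of $\partial S$, a closed subset of $S$ is compact if its
image in $M$ is bounded and has closure disjoint from $\partial S$. We may
therefore make the following choices.
\begin{itemize}
\item For (1): $t=\dist_S(p,\cdot)$, $a=0$ and $b=\dist_S(p,q)$.
\item For (2): $t=\dist_M(p,\cdot)$, $a=0$ and any $b$ with
$0<b<\dist_M(p,\partial S)$.
\item For (3): $t=\dist_M(Q,\cdot)$ and any $a,b$ with
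$0<a<b<\dist_M(Q,\partial S\setminus Q)$.
\end{itemize}
In each case $t$ takes the values $a$ and $b$, since $S$ is connected. Letting
$[a,b]$ exhaust the allowed range completes the proof. \qed

\noindent{\bf Remark 2} \ In [ShY2], (3) is stated for arbitrary $Q$. In that
generality (2) still gives the bound $2\ell$, on applying it to a point of $S$
whose distance from $Q$ is $\frac12\dist_M(Q,\partial S\setminus Q)$. The bound
$\ell$, however, can fail.

Let $M=\mathbb H^4$, $\sigma=2$ and $\kappa=-8$. Let $S$ be the slab
$|t|<\frac12$ in a totally geodesic $\mathbb H^3$, with metric
$dt^2+\cosh^2t\;g_{\mathbb H^2}$. Then $L=-\Delta_S+3$. For a test function
$\phi=\psi/\cosh t$, the bound $\lambda_1(\mathbb H^2)=\frac14$ gives
\[
\int_S|\nabla\phi|^2\ge\int\Big(\psi_t^2+\psi^2+\frac{\psi^2}{4\cosh^2t}\Big),
\qquad\int_S\phi^2=\int\psi^2,
\]
where the integrals on the right use the product measure. Hence
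$\lambda(S)>4+\pi^2$. In particular the hypothesis
$\lambda(S)>-\frac{n}{n-1}\kappa=12$ of [ShY2] holds, and $\ell<1$. But the two
components of $\partial S$ are at distance $1$. We leave open whether the
boundedness of $Q$ can be dropped when $\kappa>0$ and $S$ is stable. None of
this affects Theorem 1.

\begin{thebibliography}{ShY2}

\bibitem[AX]{AX} G. Antonelli and K. Xu, {\it New spectral Bishop--Gromov and
Bonnet--Myers theorems and applications to isoperimetry}, arXiv:2405.08918.

\bibitem[dC]{dC} M. do Carmo, {\it Riemannian Geometry}, Birkh\"auser, 1992.

\bibitem[HW1]{HW1} H. Hong and G. Wang, {\it A splitting theorem for manifolds
with spectral nonnegative Ricci curvature and mean-convex boundary},
arXiv:2503.07009.

\bibitem[HW2]{HW2} H. Hong and G. Wang, {\it Mixed radial volume comparison
under spectral Ricci bounds}, arXiv:2609.02430.

\bibitem[J]{J} X. Jin, {\it Conformal Ricci curvature and spectral estimates},
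arXiv:2609.02104.

\bibitem[NO]{NO} K. Nomizu and H. Ozeki, {\it The existence of complete
Riemannian metrics}, Proc. Amer. Math. Soc. 12 (1961), 889--891.

\bibitem[P]{P} P. Petersen, {\it Riemannian Geometry}, 3rd ed., Springer, 2016.

\bibitem[ScY]{ScY} R. Schoen and S.-T. Yau, {\it The existence of a black hole
due to condensation of matter}, Comm. Math. Phys. 90 (1983), 575--579.

\bibitem[ShY1]{ShY1} Y. Shen and R. Ye, {\it On stable minimal surfaces in
manifolds of positive bi-Ricci curvatures}, Duke Math. J. 85 (1996), 109--116.

\bibitem[ShY2]{ShY2} Y. Shen and R. Ye, {\it On the geometry and topology of
manifolds of positive bi-Ricci curvature}, arXiv:dg-ga/9708014.

\bibitem[W]{W} W. Wylie, {\it Sectional curvature for Riemannian manifolds with
density}, arXiv:1311.0267.

\bibitem[X]{X} K. Xu, {\it Dimension constraints in some problems involving
intermediate curvature}, arXiv:2301.02730.

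\end{thebibliography}

\end{document}
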